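\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Minimization of all eigenvalues]{On the minimization of all eigenvalues of Schr\"odinger operators penalized by mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize, at fixed volume, the eigenvalues $\lambda_0\le\lambda_1\le\ldots$ of $H=-\Delta+\alpha\ka^2$ over closed $n$-dimensional submanifolds of Euclidean space, where $n\ge2$ and $\ka$ is the length of the mean curvature vector.

We prove that there is an absolute constant $c>0$ such that, for $0<\alpha\le c/\log n$ and for every $j$, the only minimizer of $\lambda_j$ is the union of $j+1$ equal round spheres. Topology and codimension are arbitrary, and the order $1/\log n$ is optimal. For $\lambda_0$ and $\lambda_1$, spheres minimize up to $\alpha=1/4$, the largest value possible in all dimensions at once.

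The result for all $j$ follows from Lieb--Thirring and Cwikel--Lieb--Rozenblum inequalities on submanifolds with sharp constants. We obtain these from a general principle: a Sobolev-type inequality extends to orthonormal systems with no loss in its constant, once its gradient term is multiplied by a factor of order $\log n$.
\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger operators whose potential is quadratic in the curvature arise in the study of moving interfaces and of thin quantum structures. Much work has gone into finding the shapes that optimize their eigenvalues and into estimating their spectra (see \cite{hl,ehl,bl,ehi} and the references given there).

For the operator $-d^2/ds^2+\alpha\ka^2$ on closed curves of given length, Exner, Harrell and Loss \cite{ehl} showed that the circle minimizes the principal eigenvalue for $0<\alpha<1/4$, but not for $\alpha>1$. Freitas \cite{fr} proved that $1/4$ is the exact transition value when only the average of $\ka$ is prescribed. For closed curves the transition is at $\alpha=1$: this was the ovals conjecture of Benguria and Loss \cite{bl}, recently proved by Suragan \cite{su}.

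The problem of finding the infimum of every eigenvalue, in every dimension, was posed in \cite{fr}. It is shown there that for $n\ge2$ a constraint on the average of $\ka$ has no effect, since $\ka$ can be concentrated near a point at no cost. The situation is different if $\ka$ is the curvature of the manifold itself. Let $M$ be a closed $n$-manifold immersed in some $\RM^N$, and let $\ka$ be the length of its mean curvature vector, normalized so that $\ka=n$ on the unit sphere $S^n$. Denote by $\lambda_0\le\lambda_1\le\ldots$ the eigenvalues of $H=-\Delta+\alpha\ka^2$. The problem is then to determine
\[
\Lambda_j(\alpha)=\inf_M\lambda_j\,|M|^{2/n},\qquad j=0,1,\ldots
\]

Sharp results have so far been limited to the bottom of the spectrum. The $L^2$ Michael--Simon inequality of Case and Mengesha \cite{cm} yields $\Lambda_0$ and $\Lambda_1$ for $n\ge3$ and $\alpha\le(n-2)/(4n)$. For surfaces of genus zero in $\RM^3$, a comparison with the Dirac operator \cite{af,ba} shows that the sphere minimizes $\lambda_0$ for $\alpha\le1/4$. For higher eigenvalues, the methods of \cite{ly,ls,fls} give lower bounds of the correct order, but lose a constant factor. As far as we know, $\Lambda_j(\alpha)$ was not known for any $j\ge2$, $n\ge2$ and $\alpha>0$.

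We determine all of these numbers for $0<\alpha\le c/\log n$, where $c$ is an absolute constant. We prove that in this range
\begin{equation}\label{main}
\lambda_j\ \ge\ \alpha\sigma_n\left(\frac{j+1}{|M|}\right)^{2/n},\qquad \sigma_n=n^2|S^n|^{2/n},
\end{equation}
for every $j$, with equality only for $j+1$ equal round spheres (Theorem~\ref{theig}). The infimum is the same among the immersions of any fixed manifold. The range does not shrink as $j$ grows, and it is optimal up to the value of $c$, since \eqref{main} fails for $j=n+1$ when $\alpha\ge1/(2\log(n+2))$. The result may be compared with the theorem of \cite{knpp} that equal spheres \emph{maximize} every Laplace eigenvalue in genus zero. For $j=0,1$ we obtain \eqref{main} for all $\alpha\le1/4$ (Theorem~\ref{thlow}). Thus the constant of \cite{ehl,fr} persists in every dimension and codimension, and no larger constant does.

The first two eigenvalues can be treated one function at a time, but the others cannot. The main step is therefore a general result, Theorem~\ref{thgen}, which passes from an inequality for one function to the same inequality for orthonormal systems, with the same constant. A heat kernel argument first does this up to an exponentially small error. The error is then removed by decomposing the system according to the direction of the vector formed by its members.

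In this way we also obtain sharp Lieb--Thirring and Cwikel--Lieb--Rozenblum inequalities for $H$ (Theorem~\ref{thlt}). The constant $c$ given by our proof is very small, so we include an explicit and nearly sharp bound which holds for $\alpha\le1/99$ in all dimensions (Corollary~\ref{cor}).

\section{Notation and general results}

In this section $M$ is any compact Riemannian manifold without boundary, not necessarily connected, with volume element $dv$. Fix a smooth real function $W$ and a number $0<\theta\le1$; in the applications $\theta=2/n$. For $u=(u_1,\ldots,u_k):M\to\RM^k$ put
\[
E_\beta(u)=\int_M\big(\beta|\nabla u|^2+W|u|^2\big)\,dv .
\]
The letter $C$ denotes absolute constants, which may change from line to line. They do not depend on $M$, $W$, $\theta$ or $k$.

\begin{theorem}\label{thgen}
There is an absolute constant $C_0$ such that the following statements hold for all $K>0$ and $\beta\ge C_0\log(2/\theta)$.

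{\rm(a)} Suppose that $E_1(f)\ge K\int|f|^{2+2\theta}dv$ for all Lipschitz functions $f$ with $\int f^2dv=1$. If $u_1,\ldots,u_k\in H^1(M)$ are orthonormal in $L^2(M)$, then
\[
E_\beta(u)\ge K\int_M|u|^{2+2\theta}\,dv .
\]

{\rm(b)} Suppose that $\theta<1$ and that $E_1(f)\ge K\big(\int|f|^{2/(1-\theta)}dv\big)^{1-\theta}$ for all Lipschitz functions $f$. Then, for every continuous $V$, the operator $-\beta\Delta+W-V$ has at most $K^{-1/\theta}\int V_+^{1/\theta}dv$ nonpositive eigenvalues.
\end{theorem}

To treat both parts together we use a measure $dm=\omega\,dv$ and a weight $\nu$, with $\omega$ and $\nu$ smooth and positive. We write $\|\cdot\|$ for the norm of $L^2(m)$. The common hypothesis will be that, for Lipschitz $f$,
\begin{equation}\label{gn}
E_1(f)\ge\int_M f^2(\nu f^2)^\theta\,dm\qquad\mbox{whenever }\|f\|=1 .
\end{equation}
A Lipschitz map $u$ from $M$ to some $\RM^k$ is called \emph{admissible} if
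\begin{equation}\label{pauli}
\int_M\langle u,z\rangle^2\,dm\le1\qquad\mbox{for all unit vectors }z\in\RM^k ,
\end{equation}
and its density is $\rho=|u|^2$. Every admissible map is a limit, uniformly and in $H^1$, of smooth admissible maps without zeros: mollify, append a small constant component, and multiply by a factor close to one. It is therefore enough to prove the inequalities below for such maps. Integrands with a factor $\rho$ are taken to be zero where $\rho=0$.

\begin{proof}[Proof of Theorem~\ref{thgen}]
In case (a) take
\[
\omega=1,\qquad \nu=K^{1/\theta},\qquad \psi(x,t)=Ke^{\theta t}.
\]
In case (b) we may assume that $V$ is smooth and positive, by approximating $V_+$ from above, and we take
\[
\omega=V,\qquad \nu=K^{1/\theta}V^{1-1/\theta},\qquad \psi(x,t)=1+\theta\big(t+\log\nu(x)\big).
\]
Then \eqref{gn} holds in both cases. In case (b) its right-hand side is $K\int f^2(Vf^2)^\theta dv$, and we use H\"older's inequality. The function $\psi$ is convex and increasing in $t$, and \eqref{gn} gives
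\begin{equation}\label{one}
E_1(f)\ge\int_M f^2\,\psi\Big(x,\log\frac{f^2}{\|f\|^2}\Big)dm
\end{equation}
for all Lipschitz $f\not\equiv0$, where in case (b) we use $e^t\ge1+t$.

We claim that there is $\beta_1$ with $1\le\beta_1\le C\log(2/\theta)$ such that all admissible maps satisfy
\begin{equation}\label{approx}
E_{\beta_1}(u)\ge\int_M\rho\,\psi\big(x,\log\rho-\tfrac1{50}\big)\,dm .
\end{equation}
Let $\delta=1/400$ and $\beta_0=11+2\log(2/(\theta\delta))$. The error in Lemma~\ref{lement} below then satisfies $\eps(\beta_0)\le\theta\delta$. In case (b), the claim follows from that lemma with $\lambda=1$ and $\beta_1=\beta_0$.

In case (a), let $s=\log(\nu\rho)$. Let $\chi:\RM\to[0,1]$ be equal to one for $|y|\le\delta$, zero for $|y|\ge\delta+\delta^2$, and linear in between, and put $I=\int\chi^2\ge2\delta$. Apply Lemma~\ref{lement} to the admissible map $\chi(s-t)u$ with $\lambda=e^{\theta t}$, integrate over $t\in\RM$, and divide by $I$. Since $\int\chi\chi'=0$ and $\rho|\nabla s|^2\le4|\nabla u|^2$, the left-hand side is at most $E_{C\beta_0}(u)$. The right-hand side is at least $K\int\rho^{1+\theta}dv$ times
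\[
\frac1I\int_\RM\chi^2e^{-\theta y}\big(1+\theta y+\theta\log\chi^2-\theta\delta\big)\,dy .
\]
On the support of $\chi$ we have $e^{-\theta y}(1+\theta y)\ge1-4\theta\delta^2$ and $e^{-\theta y}\le2$. Also $\int\chi^2\log\chi^2\ge-2\delta^2/e$. The factor is thus at least
\[
1-\theta(4\delta^2+3\delta)\ge1-\theta/100\ge e^{-\theta/50},
\]
which proves the claim.

By Lemma~\ref{lemex} below, \eqref{one} and \eqref{approx} imply that for $\beta\ge C\beta_1$ all admissible maps satisfy
\begin{equation}\label{exact}
E_\beta(u)\ge\int_M\rho\,\psi(x,\log\rho)\,dm .
\end{equation}
This proves (a), the extension to $H^1$ functions following by approximation and Fatou's lemma.

For (b), suppose that there are $k\ge1$ nonpositive eigenvalues. Choose a basis $u_1,\ldots,u_k$ of the span of their eigenfunctions which is orthonormal in $L^2(m)$. Then $E_\beta(u)\le k=\int\rho\,dm$. By \eqref{exact} and Jensen's inequality,
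\[
0\ge\int_M\rho\log(\nu\rho)\,dm\ge k\log\frac{k}{\int\nu^{-1}dm}.
\]
Since $\int\nu^{-1}dm=K^{-1/\theta}\int V^{1/\theta}dv$, the result follows.
\end{proof}

It remains to prove the two lemmas. The first uses heat kernels as test functions, as Li and Yau did in \cite{ly}, but varies the coefficient of the gradient term while keeping the potential energy fixed. The resulting logarithm is analogous to the one in the mixing time bounds of \cite{ds}.

\begin{lemma}\label{lement}
Assume \eqref{gn}. Let $\beta\ge11$ and $\eps(\beta)=-\log(1-e^{-(\beta-1)/2})$. Then, for all admissible $u$ and all $\lambda>0$,
\[
E_\beta(u)\ge\lambda\int_M\rho\,\big[1+\theta\log(\nu\rho)-\log\lambda-\eps(\beta)\big]\,dm .
\]
\end{lemma}

\begin{proof}
Both sides are additive over components, so we assume that $M$ is connected. Let $T=-\omega^{-1}\Delta$, which is the operator in $L^2(m)$ with quadratic form $\int|\nabla f|^2dv$. For $a>0$ and smooth $U$, set
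\[
L=aT+U,\qquad Z=\tr e^{-L},\qquad F(a,U)=\log Z .
\]
We use the Gibbs variational principle: $F(a,U)$ is the maximum of $-\tr\gamma\log\gamma-\tr L\gamma$ over operators $\gamma\ge0$ of trace one and finite energy, and it is attained at $e^{-L}/Z$. In particular, $F$ is jointly convex.

Let $h_s(x,y)>0$ be the kernel of $e^{-sL}$ with respect to $m$, and put
\[
\rho_U(x)=h_1(x,x)/Z,\qquad \tau_U=\tr(Te^{-L})/Z .
\]
Then $\partial_aF=-\tau_U$, and the derivative of $F$ in the direction of a function $U'$ is $-\int U'\rho_U\,dm$.

We first show that
\begin{equation}\label{gibbs}
F(a,U)+\int U\rho_U\,dm+\int\rho_U\log(\nu\rho_U)\,dm\le\frac1\theta\log\Big(\tau_U+\int W\rho_U\,dv\Big).
\end{equation}
For $1/2\le s<1$ let $J(s)=\iint h_{1-s}h_s\log h_s\,dm\,dm$. For smooth $f>0$ we have
\[
L(f\log f)-(1+\log f)Lf=-\frac{a|\nabla f|^2}{\omega f}-Uf\le-Uf .
\]
Applying this to $f=h_s(x,\cdot)$ and using the symmetry of $L$, we get
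\[
J'(s)\le-\iint U(y)\,h_{1-s}(x,y)h_s(x,y)\,dm(x)\,dm(y)=-Z\int U\rho_U\,dm .
\]
As $s\to1$, $J(s)$ tends to $J(1):=\int h_1(x,x)\log h_1(x,x)\,dm$. The functions $f_x=h_{1/2}(x,\cdot)/h_1(x,x)^{1/2}$ have $\|f_x\|=1$, and
\begin{align*}
\int\rho_U(x)\Big(\int f_x^2\log f_x^2\,dm\Big)dm(x)&=\frac{2J(1/2)-J(1)}Z\\
&\ge\log Z+\int\rho_U\log\rho_U\,dm+\int U\rho_U\,dm .
\end{align*}
The average of the projections onto $f_x$ with respect to $\rho_U(x)\,dm(x)$ is $e^{-L}/Z$. Hence $f_x^2$ averages to $\rho_U$, and $E_1(f_x)$ averages to $\tau_U+\int W\rho_U\,dv$. By \eqref{gn} and Jensen's inequality,
\[
\int f_x^2\log(\nu f_x^2)\,dm\le\theta^{-1}\log E_1(f_x).
\]
Averaging in $x$ and using the concavity of the logarithm gives \eqref{gibbs}.

Now let $u$ be smooth, admissible and without zeros. Put $A=\|u\|^2$, $\hat\rho=\rho/A$, and
\[
\tau=\frac1A\int|\nabla u|^2dv,\qquad w=\int W\hat\rho\,dv,\qquad \ell=\int\hat\rho\log(\nu\hat\rho)\,dm .
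\]
Let $\mathcal U$ be the space of linear combinations $U$ of $1$, $W/\omega$ and $\log(\nu\hat\rho)$ such that $\int U\hat\rho\,dm=0$. A nonzero $U\in\mathcal U$ is negative on an open set, so the variational principle gives $F(a,tU)\to\infty$ as $t\to\infty$. By convexity, the minimum
\[
G(a)=\min_{U\in\mathcal U}F(a,U)
\]
is attained, and $G$ is convex. At a minimizer $U$ we have $\int U'\rho_U\,dm=0$ for all $U'\in\mathcal U$. Therefore
\[
\int U\rho_U\,dm=0,\qquad \int W\rho_U\,dv=w,
\]
and, since $\rho_U$ and $\hat\rho$ are probability densities,
\[
\int\rho_U\log(\nu\rho_U)\,dm\ge\int\rho_U\log(\nu\hat\rho)\,dm=\ell .
\]
Moreover $G'(a)=-\tau_U$ wherever $G$ is differentiable. Thus \eqref{gibbs} gives $e^{\theta(G+\ell)}\le w-G'$ almost everywhere. The positive, locally Lipschitz function $Y=e^{-\theta(G+\ell)}$ then satisfies $Y'\ge\theta(1-w_+Y)$, whence
\begin{equation}\label{ode}
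Y(a)\ge\theta\int_0^ae^{-\theta w_+s}\,ds .
\end{equation}

By \eqref{pauli}, the eigenvalues of $\gamma=A^{-1}\sum_i\langle u_i,\cdot\rangle u_i$ are at most $1/A$. So $-\tr\gamma\log\gamma\ge\log A$, and the variational principle gives $\log A-a\tau\le G(a)$. It follows that
\begin{equation}\label{ent}
\frac\theta A\int\rho\log(\nu\rho)\,dm=\theta(\log A+\ell)\le\theta a\tau-\log Y(a).
\end{equation}
Let $b=\beta-1\ge10$ and $q=b\tau+w_+$. Since $\tau+w>0$ by \eqref{gn}, we have $0<q\le E_\beta(u)/A$. Choose $a=b/(\theta q)$ and write $t=w_+/q\in[0,1]$. By \eqref{ode}, the right-hand side of \eqref{ent} is at most
\[
\log q+\log\frac{te^{1-t}}{1-e^{-bt}},
\]
where the quotient is defined by continuity at $t=0$. For $t\le1/2$ the quotient is at most $(t+1/b)e^{1-t}\le0.6\sqrt e<1$. For $t\ge1/2$ it is at most $(1-e^{-b/2})^{-1}$. Hence
\[
\frac\theta A\int\rho\log(\nu\rho)\,dm\le\log\frac{E_\beta(u)}A+\eps(\beta)\le\frac{E_\beta(u)}{A\lambda}-1+\log\lambda+\eps(\beta),
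\]
as required.
\end{proof}

The second lemma removes the error. Grouping the points of $M$ according to the direction of $u$ is an idea used in the proof of the higher-order Cheeger inequalities \cite{lot}. Here it has to be done without any loss in the constant.

\begin{lemma}\label{lemex}
Let $\psi$ be either of the two functions above. If \eqref{one} holds, and \eqref{approx} holds for some $\beta_1\ge1$, then \eqref{exact} holds for all $\beta\ge C\beta_1$.
\end{lemma}

\begin{proof}
Write $u=g\Phi$ with $g=|u|>0$, so that $|\nabla u|^2=|\nabla g|^2+g^2|\nabla\Phi|^2$. Let $\mu$ be the image of $g^2dm$ under $\Phi$. This is a measure on the unit sphere of $\RM^k$, and \eqref{pauli} says that $\int\langle z,z'\rangle^2d\mu(z')\le1$ for all unit $z$. Denoting open Euclidean balls by $B(z,r)$, we have in particular
\begin{equation}\label{ball}
\mu(B(z,1/4))\le(32/31)^2<9/8 .
\end{equation}

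Fix $r=1/100$, and call a unit vector $z$ \emph{heavy} if $\mu(B(z,r))\ge9/10$. Choose a maximal family $z_1,z_2,\ldots$ of heavy points at mutual distances at least $2r$. It is finite and may be empty. By \eqref{ball}, these distances are in fact greater than $1/4-r>10r$. By maximality, if $z$ is heavy then $B(z,r)$ lies in some $B(z_i,3r)$. Let
\[
\Omega=\{x\in M:\ |\Phi(x)-z_i|\ge3r\mbox{ for all }i\}.
\]
For $t\in[3r,4r]$ and $i\ge1$ define
\[
\phi_i=\frac\pi2\min\big\{1,\ r^{-3}(|\Phi-z_i|-t)_+\big\},\qquad \chi_i=\cos\phi_i,\qquad \chi_0=\prod_{i\ge1}\sin\phi_i .
\]
The functions $\chi_i$, $i\ge1$, have disjoint supports, contained in $\{|\Phi-z_i|<5r\}$. Consequently
\[
\sum_{i\ge0}\chi_i^2=1,\qquad \sum_{i\ge0}|\nabla\chi_i|^2\le C|\nabla\Phi|^2 .
\]

\emph{The pieces with $i\ge1$.} Let $f=\chi_ig$ and $A=\|f\|^2$, so that $9/10\le A\le9/8$. Let $\bar\Phi$ and $\delta=1-|\bar\Phi|^2$ be the mean and the variance of $\Phi$ for the probability measure $A^{-1}f^2dm$. This measure gives mass at least $4/5$ to $\{|\Phi-z_i|<r\}$, and so $|\bar\Phi-z_i|\le2r$. Hence $|\Phi-\bar\Phi|<7r$ on the support of $f$, and $|\Phi-\bar\Phi|\ge r$ on $\Omega$. Taking $z=\bar\Phi/|\bar\Phi|$ in \eqref{pauli} gives $A|\bar\Phi|^2\le1$, so that
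\[
\log A\le-\log(1-\delta)\le2\delta .
\]
We apply Lemma~\ref{lemsplit} below, with $\zeta$ the projection of $(\Phi-\bar\Phi)/(7r)$ onto the closed unit ball. Since $80(7r)^2<1$, the gain in that lemma is at least $|\Phi-\bar\Phi|^2+2\delta$ on the support of $f$. This absorbs $\log A$, and we obtain
\begin{equation}\label{heavy}
E_1(\chi_ig)+C\int\chi_i^2g^2|\nabla\Phi|^2dv\ge\int\chi_i^2g^2\,\psi\big(x,\log(\chi_i^2g^2)+r^2\mathbf 1_\Omega\big)dm .
\end{equation}

\emph{The remaining piece.} Fix an integer $p$ with $(1-r^2/4)^p\le1/20$, and set
\[
\Psi=\Phi\otimes\Phi\otimes\big(2^{-1/2}(1,\Phi)\big)^{\otimes p},\qquad u^0=\chi_0g\Psi .
\]
Then $|\Psi|=1$, $|\nabla\Psi|^2=(2+p/2)|\nabla\Phi|^2$, and
\[
\langle\Psi(x),\Psi(y)\rangle=\langle\Phi(x),\Phi(y)\rangle^2\Big(1-\tfrac14|\Phi(x)-\Phi(y)|^2\Big)^p\ge0 .
\]
The Gram matrix of the components of $u^0$ has the same norm as the integral operator with kernel $\langle u^0(x),u^0(y)\rangle$. By the Schur test, this norm is at most
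\[
\sup_x\int\langle\Psi(x),\Psi(y)\rangle\,\chi_0(y)^2g(y)^2\,dm(y).
\]
The set where $|\Phi(y)-\Phi(x)|<r$ contributes at most $9/10$, because either $\Phi(x)$ is not heavy or $\chi_0$ vanishes on this set. Its complement contributes at most $1/20$, by \eqref{pauli}. Thus $(20/19)^{1/2}u^0$ is admissible. Since $\log(20/19)-1/50>r^2$, \eqref{approx} gives
\begin{equation}\label{light}
E_{\beta_1}(u^0)\ge\int\chi_0^2g^2\,\psi\big(x,\log(\chi_0^2g^2)+r^2\mathbf 1_\Omega\big)dm .
\end{equation}

We now add \eqref{light} and all the inequalities \eqref{heavy}. The terms containing $W$ add up to exactly $\int Wg^2dv$. Since $\sum_i|\nabla(\chi_ig)|^2=|\nabla g|^2+g^2\sum_i|\nabla\chi_i|^2$, the sum of the left-hand sides is at most $E_{C\beta_1}(u)$. Averaging over $t\in[3r,4r]$ and using the convexity of $\psi$, we find
\[
E_{C\beta_1}(u)\ge\int g^2\,\psi\big(x,\log g^2+D\big)\,dm,\qquad
D=r^2\mathbf 1_\Omega+\frac1r\int_{3r}^{4r}\sum_{i\ge0}\chi_i^2\log\chi_i^2\,dt .
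\]
Outside $\Omega$, one of the $\chi_i$ equals one for all $t$, and so $D=0$. At a point of $\Omega$, the sum is at least $-\log2$, and it vanishes except for $t$ in an interval of length at most $r^3$. There $D\ge r^2(1-\log2)>0$. Since $\psi$ is increasing, \eqref{exact} follows.
\end{proof}

The last step used the following self-improvement of \eqref{one}.

\begin{lemma}\label{lemsplit}
Assume \eqref{one}. Let $f\not\equiv0$ and $\zeta:M\to\RM^k$ be Lipschitz, with $|\zeta|\le1$ and $\int\zeta f^2dm=0$. Put $A=\|f\|^2$ and $d=A^{-1}\int|\zeta|^2f^2dm$. Then
\[
E_1(f)+\int f^2|\nabla\zeta|^2dv\ge\int f^2\,\psi\Big(x,\log\frac{f^2}A+\frac{|\zeta|^2+2d}{80}\Big)dm .
\]
\end{lemma}

\begin{proof}
Let $\eta_\xi\ge0$ be Lipschitz functions on $M$, indexed by a measure space, such that $\int\eta_\xi^2\,d\xi=1$ and $\int|\nabla\eta_\xi|^2d\xi\le|\nabla\zeta|^2$. Put $q_\xi=A^{-1}\|\eta_\xi f\|^2$, so that $\int q_\xi\,d\xi=1$. Apply \eqref{one} to each nonzero $\eta_\xi f$, integrate in $\xi$, and use Jensen's inequality. This gives
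\begin{equation}\label{split}
E_1(f)+\int f^2|\nabla\zeta|^2dv\ge\int f^2\,\psi\Big(x,\log\frac{f^2}A+P\Big)dm,\qquad P=\int(\eta_\xi-\sqrt{q_\xi})^2d\xi ,
\end{equation}
because $\log y\ge1-1/y$ implies
\[
\int\eta_\xi^2\log\frac{\eta_\xi^2}{q_\xi}\,d\xi\ge\int2\eta_\xi(\eta_\xi-\sqrt{q_\xi})\,d\xi=P .
\]

We make two choices. The first is the pair $\eta_1=|\zeta|/\sqrt2$, $\eta_2=(1-|\zeta|^2/2)^{1/2}$. Here
\[
|\nabla\eta_1|^2+|\nabla\eta_2|^2=\frac{|\nabla|\zeta||^2}{2-|\zeta|^2}\le|\nabla\zeta|^2,\qquad P\ge\tfrac12(|\zeta|-\sqrt d)^2 .
\]

For the second, let $d\xi$ be the standard Gaussian measure on $\RM^k$ and let $\eta_\xi^2=\exp(\langle\xi,\zeta\rangle-|\zeta|^2/2)$. Then $\int|\nabla\eta_\xi|^2d\xi=|\nabla\zeta|^2/4$. For a unit vector $z$, the function $\langle\xi,z\rangle$ has mean $\langle\zeta(x),z\rangle$ for the measure $\eta_\xi(x)^2d\xi$ and mean zero for $q_\xi\,d\xi$. Its second moment is at most $2$ for both. By the Cauchy--Schwarz inequality,
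\[
\langle\zeta,z\rangle^2=\Big(\int\langle\xi,z\rangle(\eta_\xi^2-q_\xi)\,d\xi\Big)^2\le P\int2\langle\xi,z\rangle^2(\eta_\xi^2+q_\xi)\,d\xi\le8P .
\]
Thus $P\ge|\zeta|^2/8$.

Averaging the two instances of \eqref{split} and using convexity, we may replace $P$ by $\frac14(|\zeta|-\sqrt d)^2+\frac1{16}|\zeta|^2$. This is at least $(|\zeta|^2+2d)/80$, since $d\le2|\zeta|^2+2(|\zeta|-\sqrt d)^2$.
\end{proof}

\begin{remark}
For $\beta=1$, results of the type of Theorem~\ref{thgen} are known with larger constants \cite{ly,ls,fls}. Some loss is then unavoidable. Indeed, Theorem~\ref{theig} shows that the order $\log(2/\theta)$ of $\beta$ cannot be improved.
\end{remark}

\section{The first two eigenvalues}

From now on $n\ge2$, and $M$ is a closed $n$-manifold smoothly immersed in $\RM^N$. It need not be connected or orientable. We denote its second fundamental form by $\mathrm{II}$, and put $\mathbf h=\tr\mathrm{II}$ and $\ka=|\mathbf h|$. Integrals over $M$ are taken with respect to the induced volume. A round sphere is an $n$-sphere in an affine subspace of dimension $n+1$.

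\begin{theorem}\label{thlow}
For $0<\alpha\le1/4$, inequality \eqref{main} holds for $j=0$ and $j=1$. For $j=0$, equality holds if and only if $M$ is a round sphere. If $\alpha>1/4$, then \eqref{main} fails for $j=0$ in all sufficiently large dimensions.
\end{theorem}

\begin{proof}
Let $f$ be smooth and positive, and let $s>0$. In Lemma~\ref{lemabp} below take $g=f^{2+s}$ and $q=tf^s$, where $t^n\int f^{ns}=n^n|S^n|$. This gives
\begin{equation}\label{family}
\int_M\big((2+s)^2|\nabla f|^2+\ka^2f^2\big)\ge\sigma_n\Big(\int_M|f|^{ns}\Big)^{-2/n}\int_M|f|^{2+2s}.
\end{equation}
By approximation, \eqref{family} holds for all Lipschitz $f\not\equiv0$. Letting $s\to0$, we obtain for $\alpha\le1/4$
\[
\int_M\big(|\nabla f|^2+\alpha\ka^2f^2\big)\ge\alpha\sigma_n\,|\{f\ne0\}|^{-2/n}\int_Mf^2 .
\]
This proves \eqref{main} for $j=0$. For $j=1$, there are two functions which are nonzero on disjoint sets and have Rayleigh quotient at most $\lambda_1$. They are either the positive and negative parts of an eigenfunction, or the ground states of two components. One of the two sets has volume at most $|M|/2$, and \eqref{main} follows.

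Round spheres give equality for $j=0$. Conversely, equality implies that $M$ is connected. Since $\lambda_0/\alpha$ is nonincreasing in $\alpha$, equality also holds for $\alpha=1/4$. Let $f>0$ be the ground state for this value. Then $g=f^2$ and $q=2\sqrt{\lambda_0}$ give equality in Lemma~\ref{lemabp}, so $M$ is a round sphere.

Finally, consider smooth hypersurfaces which contain a flat unit ball $B^n$ and whose volume tends to $2|B^n|$. For these, $\lambda_0$ is at most the first Dirichlet eigenvalue $j_{n/2-1,1}^2$ of $B^n$. So \eqref{main} for $j=0$ requires
\[
\alpha\le\frac{j_{n/2-1,1}^2}{n^2}\left(\frac{2|B^n|}{|S^n|}\right)^{2/n}.
\]
The right-hand side tends to $1/4$ as $n\to\infty$, since the Bessel zero $j_{n/2-1,1}$ is asymptotic to $n/2$.
\end{proof}

The next lemma is proved by Brendle's form of the Alexandrov--Bakelman--Pucci method \cite{br1,br2}. We replace the Gaussian weight of \cite{br2} by one for which the integral over the normal space can be computed exactly.

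\begin{lemma}\label{lemabp}
Let $g$ and $q$ be smooth positive functions on $M$ with $\int q^n\le n^n|S^n|$. Then
\[
\int_Mgq\le\int_M\frac{|\nabla g|^2+\ka^2g^2}{gq}.
\]
If $M$ is connected and equality holds, then $M$ is a round sphere.
\end{lemma}

\begin{proof}
We begin with the identity
\begin{equation}\label{cheb}
I(a):=\int_\RM(a+y)_+^n(1+y^2)^{-n-1/2}dy=I(0)\big(a+\sqrt{1+a^2}\big)^n .
\end{equation}
The function $R=(a+\sqrt{1+a^2})^n$ solves $(1+a^2)R''+aR'=n^2R$. Differentiating $n$ times gives $(1+a^2)R^{(n+2)}+(2n+1)aR^{(n+1)}=0$. Hence $R^{(n+1)}$ is a multiple of $I^{(n+1)}=n!\,(1+a^2)^{-n-1/2}$. So $R$ differs from a multiple of $I$ by a polynomial. Both functions vanish at $-\infty$, and \eqref{cheb} follows.

We may assume that $M$ is connected. Since $\ka\not\equiv0$, there is $t>0$ such that the two sides in the lemma become equal when $q$ is replaced by $\tilde q=tq$. We must show that $t\ge1$. By the choice of $t$, there is a smooth solution of
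\[
2\,\mathrm{div}(g\nabla\varphi)=g\tilde q-\frac{|\nabla g|^2+\ka^2g^2}{g\tilde q}.
\]
Put $w=1+|\nabla\varphi|^2$. Completing the square in $\nabla g$ gives $2\Delta\varphi\le\tilde qw-\ka^2/\tilde q$. Since $a+\sqrt{a^2+\ka^2w}$ is nondecreasing in $a$, it follows that
\begin{equation}\label{root}
\Delta\varphi+\sqrt{(\Delta\varphi)^2+\ka^2w}\le\tilde qw .
\end{equation}

The map $(x,y)\mapsto\nabla\varphi(x)+y$ from the normal bundle to $\RM^N$ has Jacobian $\det Q$, where $Q(x,y)=\nabla^2\varphi-\langle\mathrm{II},y\rangle$. Every $\xi\in\RM^N$ is attained at a point where $Q\ge0$, as one sees by minimizing $\varphi(x)-\langle\xi,x\rangle$ over $M$. Let
\[
p_N(\xi)=b_N(1+|\xi|^2)^{-(N+n)/2},
\]
with $b_N$ chosen to make $p_N$ a probability density on $\RM^N$. The area formula and the arithmetic--geometric mean inequality give
\begin{equation}\label{area}
1\le\iint_{\{Q\ge0\}}p_N(\nabla\varphi+y)\det Q\,dy\,dv\le\iint p_N(\nabla\varphi+y)\Big(\frac{\Delta\varphi-\langle\mathbf h,y\rangle}n\Big)_+^ndy\,dv .
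\end{equation}
Integrating out one coordinate of $p_N$ produces $p_{N-1}$, and polar coordinates show that $b_{n+1}I(0)=1/|S^n|$. We integrate out all normal coordinates except one along $\mathbf h$, which is chosen arbitrarily if $\mathbf h=0$. By \eqref{cheb}, the last integral over the normal space equals
\[
\frac{b_{n+1}}{n^n}\int_\RM\frac{(\Delta\varphi+\ka y)_+^n}{(w+y^2)^{n+1/2}}\,dy=\frac1{n^n|S^n|}\left(\frac{\Delta\varphi+\sqrt{(\Delta\varphi)^2+\ka^2w}}w\right)^n .
\]
Together with \eqref{root}, this yields $n^n|S^n|\le t^n\int q^n$, and so $t\ge1$.

If $t=1$, then equality holds in \eqref{root} and \eqref{area}. By the first, the open set $\{y:\tr Q(x,y)>0\}$ is nonempty for each $x$. By the second and continuity, $Q$ is a multiple of the identity on this set. As $Q$ is affine in $y$, the trace-free part of $\mathrm{II}$ vanishes. Thus $M$ is closed, connected and totally umbilic, and is therefore a round sphere.
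\end{proof}

\section{Higher eigenvalues}

We now combine \eqref{family} with Theorem~\ref{thgen}.

\begin{theorem}\label{thlt}
There is an absolute constant $c_0>0$ such that the following statements hold for $0<\alpha\le c_0/\log n$.

{\rm(a)} If $u_1,\ldots,u_k\in H^1(M)$ are orthonormal in $L^2(M)$, then
\[
\sum_{i=1}^k\int_M\big(|\nabla u_i|^2+\alpha\ka^2u_i^2\big)\ge\alpha\sigma_n\int_M\Big(\sum_{i=1}^ku_i^2\Big)^{1+2/n}.
\]

{\rm(b)} If $n\ge3$ and $V$ is continuous, then $H-V$ has at most $(\alpha\sigma_n)^{-n/2}\int_MV_+^{n/2}$ nonpositive eigenvalues.

Both constants are sharp.
\end{theorem}

\begin{proof}
Take $\theta=2/n$, $W=\ka^2/16$ and $K=\sigma_n/16$. The two hypotheses of Theorem~\ref{thgen} follow from \eqref{family} with $s=2/n$ and $s=2/(n-2)$, respectively, since $(2+s)^2\le16$ in both cases. With $\beta=1/(16\alpha)$ we have $H=16\alpha(-\beta\Delta+W)$. So (a) and (b) hold with $c_0=1/(16C_0)$. On $S^n$, equality holds in (a) for a single constant function, and in (b) for $V=\alpha n^2$.
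\end{proof}

This leads to our main result.

\begin{theorem}\label{theig}
There is an absolute constant $c>0$ such that, for all $n\ge2$, $0<\alpha\le c/\log n$ and $j\ge0$,
\[
\Lambda_j(\alpha)=\alpha\,n^2\big((j+1)|S^n|\big)^{2/n}.
\]
The infimum is attained if and only if $M$ consists of $j+1$ round spheres of the same radius. Its value does not change if we consider only the immersions into $\RM^N$ of a fixed closed manifold which admits one.

If $\alpha\ge1/(2\log(n+2))$, the formula fails for $j=n+1$.
\end{theorem}

\begin{proof}
Let $c=\min\{c_0/2,1/8\}$ and $k=j+1$. Let $u_0,\ldots,u_j$ be orthonormal eigenfunctions for $\lambda_0,\ldots,\lambda_j$. We apply Theorem~\ref{thlt}(a) with $2\alpha$ in place of $\alpha$, divide by two, and use H\"older's inequality. This gives
\begin{equation}\label{sums}
\sum_{i=0}^j\lambda_i\ge\alpha\sigma_nk^{1+2/n}|M|^{-2/n}+\frac12\sum_{i=0}^j\int_M|\nabla u_i|^2 ,
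\end{equation}
which implies \eqref{main}.

Equality holds in \eqref{main} for $k$ equal spheres. Conversely, if it holds, then \eqref{sums} shows that $\lambda_0=\ldots=\lambda_j$ and that all the $u_i$ are locally constant. Hence at least $k$ components have $\lambda_j$ as their principal eigenvalue. Since $\alpha\le1/4$, Theorem~\ref{thlow} shows that each of them has volume at least $(\alpha\sigma_n/\lambda_j)^{n/2}=|M|/k$, with equality only for a round sphere. So $M$ consists of exactly $k$ equal round spheres.

Now fix a manifold and an immersion of it. Deform the immersion so that a small open set lies in an affine $n$-plane, and shrink it by a small factor. Replace $k$ disjoint discs in the flat part by hypersurfaces of revolution, each formed by a thin neck and a unit sphere with a small cap removed. This does not change the manifold. As the factor, the necks and the caps shrink, the volume tends to $k|S^n|$. The first Dirichlet eigenvalue of the Laplacian on each truncated sphere tends to zero, because $n\ge2$ (see \cite{cf}; this fact is also used in \cite{fr}). We thus have $k$ test functions with disjoint supports whose Rayleigh quotients tend to $\alpha n^2$. Hence $\lambda_j|M|^{2/n}$ tends to $\alpha\sigma_nk^{2/n}$.

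Finally, on $S^n$ we have $\lambda_{n+1}=n+\alpha n^2$. So \eqref{main} for $j=n+1$ requires
\[
1+\frac1{\alpha n}\ge(n+2)^{2/n}>1+\frac2n\log(n+2),
\]
and therefore $\alpha<1/(2\log(n+2))$.
\end{proof}

We have not tried to optimize $c$. If an exponentially small error is accepted, Lemma~\ref{lement} alone gives an explicit range which does not depend on $n$.

\begin{corollary}\label{cor}
For all $n\ge2$, $0<\alpha\le1/99$ and $j\ge0$,
\[
1-\exp\Big(\frac12-\frac1{18\alpha}\Big)\le\frac{\Lambda_j(\alpha)}{\alpha\sigma_n(j+1)^{2/n}}\le1 .
\]
\end{corollary}

\begin{proof}
Equal spheres give the upper bound. By \eqref{family} with $s=\theta=2/n$, hypothesis \eqref{gn} holds with $\omega=1$, $W=\ka^2/9$ and $\nu^\theta=\sigma_n/9$. Apply Lemma~\ref{lement} to the first $k=j+1$ eigenfunctions, with $\beta=1/(9\alpha)$ and $\lambda=\beta\lambda_j$. We have $E_\beta(u)\le k\lambda$ and $\int\rho\log(\nu\rho)\ge k\log(\nu k/|M|)$. Therefore $\log\lambda\ge\theta\log(\nu k/|M|)-\eps(\beta)$, which is the lower bound.
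\end{proof}

\section{Concluding remarks}

Theorem~\ref{thgen} also applies to intrinsic curvature. Let $M$ be a closed Riemannian manifold of dimension $n\ge3$, with scalar curvature $R$ and Yamabe constant $Y>0$. Taking $W=R/8$, $K=Y/8$ and constant $V$ in part (b), we obtain
\[
\lambda_j(-\Delta+\alpha R)\ge\alpha Y\left(\frac{j+1}{|M|}\right)^{2/n}
\]
for all $j$ and $0<\alpha\le c/\log n$. No sign condition on $R$ is needed. The bound is sharp for every $j$ in the conformal class of the round sphere, as is shown by rotationally symmetric chains of $j+1$ spheres. At the conformal coupling, the case $j=1$ was treated by Ammann and Humbert \cite{ah}.

Since $\lambda_j/\alpha$ is nonincreasing in $\alpha$, the couplings for which \eqref{main} holds for all $M$ and all $j$ form an interval. We have shown that its endpoint lies between $c/\log n$ and $1/(2\log(n+2))$, but we have not determined it. For surfaces, the round sphere shows that it is at most $1/6$.

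Finally, a natural analogue of the ovals operator is $-\Delta+\ka^2/n$, whose counterpart with the opposite sign was studied in \cite{hl}. By Theorem~\ref{thlow}, the sphere minimizes its principal eigenvalue for $n\ge4$. By Theorem~\ref{theig}, equal spheres minimize all of its eigenvalues when $n$ is large. We do not know whether the sphere minimizes the principal eigenvalue for $n=2$ and $n=3$.

\end{document}
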